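\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Proposition}
\newtheorem{definition}{Definition}
\newcounter{remark}
\newenvironment{remark}{\par\medskip\refstepcounter{remark}\noindent
     \textbf{Remark \theremark.}}{\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\extr}{\operatorname{extr}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title{A short proof of the Vesterstr{\o}m--O'Brien theorem\\
for $\mu$-compact convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The convex hull of a continuous function may be discontinuous, even
when the domain is a compact convex subset of $\mathbb{R}^3$. The
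compact convex sets on which this never happens were described in the
1970s. Lima~\cite{Lima} studied the sets on which all concave
continuous functions have continuous convex hulls (the CE-property).
Vesterstr{\o}m~\cite{Ves} related the same requirement for arbitrary
continuous functions (the strong CE-property) to the openness of the
barycenter map. O'Brien~\cite{Brien} then showed that each of the two
properties is equivalent to the openness of the midpoint map
$(u,v)\mapsto\frac12(u+v)$. Sets whose midpoint map is open are called
\emph{stable}~\cite{Pap,CP}.

Some convex sets needed in applications, such as the set of density
operators in a separable Hilbert space, are not compact. To cover
them, Shirokov~\cite{Sh} introduced $\mu$-compact sets and extended a
part of the theory to this class. The complete extension is due to
Protasov and Shirokov~\cite[Theorem~1]{PS}.

Their proof, the only one in this generality that we know, has three
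parts. The equivalence of stability, the openness of the barycenter
map and the strong CE-property is taken from~\cite{Sh}, together with a
result of~\cite{CP} on mixtures with arbitrary weights. The CE-property
is then shown to imply the openness of the barycenter map on measures
carried by the extreme points. This step uses an auxiliary topology on
measures, a comparison of it with the weak topology by means of nets,
and maximality in the Choquet order. Finally, stability is recovered
from a noncompact Choquet theorem and Eifler's open mapping theorem for
probability measures~\cite{Eifler}.

Here we give a short self-contained proof of the whole theorem. The
three maps that occur in it are affine surjections under which compact
sets have compact preimages. Such a map is open exactly when the minima
of continuous affine functions over its fibers vary continuously. For
the two barycenter maps these minima are expressed through convex hulls
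of functions. The main point is that the same is true for the midpoint
map: for continuous linear functionals $\alpha$ and $\beta$,
$$
\min_{\frac12(u+v)=x}\ \frac{\alpha(u)+\beta(v)}{2}\ =\
\max_{t}\ \bigl(\co\min\{\alpha+t,\ \beta-t\}\bigr)(x).
$$
The functions whose convex hulls are taken on the right are
\emph{concave}. So the CE-property gives stability directly. The
auxiliary topology, the Choquet order and the results
of~\cite{Sh,CP,Eifler} are not needed.

Several ingredients are known, and we include their proofs for
completeness. For compact sets the openness criterion
(Lemma~\ref{open}) goes back to Vesterstr{\o}m~\cite{Ves}; see also
\cite[Appendix~A]{Ib}. A version of it is used in~\cite{PS} as well.
Proposition~\ref{all} and the first part of Proposition~\ref{extreme}
are contained in~\cite[Section~2.1]{PS}. We prove the former by the
usual partition argument and the latter by Herv\'e's device of a
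strictly convex function (see~\cite{Alf,Phelps}). The formula above is
an instance of Lagrange duality, akin to the Riesz--Kantorovich formula
for the positive part of a functional. Our passage from stability to
the strong CE-property is a version for functions of the known fact
that in a stable set the interior of a convex subset is convex. The
contribution of this paper is the direct route to the theorem that
these tools provide.

Section~2 contains the definitions and computes the minima over fibers
for each of the three maps. The theorem is stated and proved in
Section~3. The openness criterion is proved in the Appendix.

\section{Affine maps onto $\mu$-compact sets}

\subsection{Definitions and basic facts}

We work in the setting of~\cite{PS}. Thus $\A$ is a nonempty closed
bounded convex subset of a real Hausdorff locally convex space, and the
topology of $\A$ is given by countably many continuous seminorms, whose
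metric makes $\A$ complete and separable. Our notation is as follows:

\begin{description}
\item[$\E$] is the closure of the set $\extr\A$ of extreme points of
$\A$;
\item[$C(\A)$] is the space of bounded continuous functions on $\A$,
and $Q(\A)$ consists of its concave members;
\item[$\co f$] is the greatest convex function below $f$; its value at
$x$ is the infimum of $\sum_i\lambda_if(x_i)$ over all finite convex
combinations $x=\sum_i\lambda_ix_i$ of points of $\A$;
\item[$M(X)$,] for a closed set $X\subseteq\A$, is the set of Borel
probability measures on $X$ with the weak topology; we write
$\mu(f)=\int f\,d\mu$;
\item[$\bb(\mu)$] is the barycenter of $\mu$, that is, the point of
$\A$ with $\ell(\bb(\mu))=\mu(\ell)$ for all continuous linear
functionals $\ell$.
\end{description}

We call a map \emph{proper} if every compact set has a compact preimage
under it.

\begin{definition}[\cite{Sh,PS}]
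The set $\A$ is $\mu$-compact if the map $\bb:M(\A)\to\A$ is proper.
\end{definition}

From now on $\A$ is assumed to be $\mu$-compact. We use the following
textbook facts.

\begin{enumerate}[(a)]
\item Continuous linear functionals separate points. A probability
measure carried by a closed convex subset of $\A$ has its barycenter in
that subset. A bounded lower semicontinuous convex function $g$ on $\A$
satisfies Jensen's inequality $g(\bb(\mu))\le\mu(g)$. All three
statements follow from the Hahn--Banach theorem.
\item For a closed set $X\subseteq\A$, the space $M(X)$ is identified
with the closed subspace $\{\mu\,|\,\mu(X)=1\}$ of $M(\A)$. The two
topologies agree by Tietze's theorem.
\item For every compact set $N\subseteq M(\A)$ and every
$\varepsilon>0$ there is a compact set $C\subseteq\A$ with
$\mu(C)>1-\varepsilon$ for all $\mu\in N$ (Prokhorov's theorem
\cite[Ch.~II, Theorem~6.7]{Par}).
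\end{enumerate}

The following criterion is proved in the Appendix.

\begin{lemma}\label{open}
Let $Z$ be a convex set with a topology, and let $H$ be a linear space
of continuous affine functions on $Z$ that separates points. Let
$\pi:Z\to\A$ be a proper affine surjection. For $h\in H$ put
$$
h_\pi(x)\ =\ \min\{h(z)\,|\,\pi(z)=x\},\qquad x\in\A .
$$
Then

\textup{1)} every function $h_\pi$ is convex and lower semicontinuous;

\textup{2)} the map $\pi$ is open if and only if $h_\pi$ is continuous
for every $h\in H$.
\end{lemma}

\subsection{The barycenter maps}

Let $X\subseteq\A$ be a closed set with $\bb(M(X))=\A$; for example,
$X=\A$. By~(b), the map $\bb:M(X)\to\A$ is proper. So Lemma~\ref{open}
applies to it, with $H$ consisting of the functions $\mu\mapsto\mu(f)$,
$f\in C(\A)$. We denote the corresponding minima by
$$
f_X(x)\ =\ \min\{\mu(f)\,|\,\mu\in M(X),\ \bb(\mu)=x\}.
$$

\begin{property}\label{all}
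If $f\in C(\A)$, then $f_\A=\co f$. In particular, $\co f$ is lower
semicontinuous.
\end{property}

\noindent{\tt Proof.} The function $f_\A$ is convex, and Dirac measures
show that $f_\A\le f$. Hence $f_\A\le\co f$.

Conversely, let $\bb(\mu)=x$ and $\varepsilon>0$. Each point of $\A$
has a closed convex neighborhood in $\A$ on which the oscillation of
$f$ is at most $\varepsilon$. Countably many of these neighborhoods
cover $\A$. So we can choose finitely many, $V_1,\dots,V_n$, such that
$B_0=\A\setminus\bigcup_iV_i$ has measure less than $\varepsilon$. Put
$B_i=V_i\setminus\bigcup_{j<i}V_j$ for $1\le i\le n$, and discard those
of the sets $B_0,\dots,B_n$ that have measure zero. Let $x_i$ be the
barycenter of the normalized restriction of $\mu$ to $B_i$. Then
$x=\sum_i\mu(B_i)x_i$, and $x_i\in V_i$ for $i\ge1$ by~(a). Therefore
$$
\co f(x)\ \le\ \sum_i\mu(B_i)f(x_i)\ \le\
\mu(f)+\varepsilon+2\varepsilon\sup|f| .
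$$
Since $\varepsilon$ and $\mu$ are arbitrary, $\co f\le f_\A$.
\hfill$\Box$

\begin{property}\label{extreme}
We have $\bb(M(\E))=\A$. If $f\in Q(\A)$, then $f_\E=\co f$.
\end{property}

\noindent{\tt Proof.} The open sets $\{(u,v)\,|\,\ell(u)\ne\ell(v)\}$,
where $\ell$ is a continuous linear functional, cover the separable
metric space $\{(u,v)\in\A\times\A\,|\,u\neq v\}$. Hence some sequence
$\{\ell_k\}_{k\ge1}$ of such functionals separates the points of $\A$.
Normalize them so that $|\ell_k|\le1$ on $\A$. The function
$\varphi=-\sum_k2^{-k}\ell_k^2$ belongs to $C(\A)$ and is strictly
concave. So $\co\varphi<\varphi$ at every point that is not extreme.

Given $x\in\A$, Proposition~\ref{all} provides a measure $\mu$ with
barycenter $x$ and $\mu(\varphi)=\co\varphi(x)$. It also allows us to
apply Jensen's inequality to $\co\varphi$, which gives
$\mu(\varphi)\le\mu(\co\varphi)$. Thus the nonnegative function
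$\varphi-\co\varphi$ vanishes $\mu$-almost everywhere, and $\mu(\E)=1$.

If $f\in Q(\A)$, then $f_\E\le f$ by Jensen's inequality for $-f$.
Since $f_\E$ is convex, we get $f_\E\le\co f=f_\A\le f_\E$.
\hfill$\Box$

\subsection{The midpoint map}

The midpoint map $\A\times\A\to\A$ is an affine surjection, and it is
proper. Indeed, let $K\subseteq\A$ be compact. By~(c) there is a
compact set $C$ with $\mu(C)>\frac12$ for all $\mu\in\bb^{-1}(K)$.
Taking $\mu=\frac12(\delta_u+\delta_v)$, we see that
$\frac12(u+v)\in K$ forces $u,v\in C$. So the preimage of $K$ is a
closed subset of $C\times C$.

Thus Lemma~\ref{open} applies, with $H$ consisting of the functions
$(u,v)\mapsto\frac12(\alpha(u)+\beta(v))$, where $\alpha$ and $\beta$
are continuous linear functionals. The corresponding minima are
$$
m_{\alpha,\beta}(x)\ =\ \min\Bigl\{\tfrac12\bigl(\alpha(u)+\beta(v)\bigr)
\ \Big|\ u,v\in\A,\ \tfrac12(u+v)=x\Bigr\}.
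$$

\begin{property}\label{mid}
Let $|\alpha|\le c$ and $|\beta|\le c$ on $\A$, and put
$q_t=\min\{\alpha+t,\,\beta-t\}\in Q(\A)$ for $t\in\mathbb{R}$. Then
\begin{equation}\label{dual}
m_{\alpha,\beta}(x)\ =\ \max_{|t|\le2c}\ \co q_t(x),\qquad x\in\A .
\end{equation}
\end{property}

\noindent{\tt Proof.} Write $m=m_{\alpha,\beta}$. If $x=\frac12(u+v)$,
then
$$
\co q_t(x)\ \le\ \tfrac12\bigl(q_t(u)+q_t(v)\bigr)\ \le\
\tfrac12\bigl(\alpha(u)+\beta(v)\bigr).
$$
Hence $\co q_t\le m$ for every $t$.

To obtain equality, we let the weight vary. For $\lambda\in[0,1]$ and
$x\in\A$ put
$$
G(\lambda,x)\ =\ \inf\bigl\{\lambda\alpha(u)+(1-\lambda)\beta(v)\ \big|\
u,v\in\A,\ \lambda u+(1-\lambda)v=x\bigr\}.
$$
Then $|G|\le c$, $G(1,\cdot)=\alpha$, $G(0,\cdot)=\beta$ and
$G(\frac12,\cdot)=m$. The function $G$ is jointly convex, because its
graph is the lower boundary of the convex hull of the two convex sets
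$\{(1,u,\alpha(u))\,|\,u\in\A\}$ and $\{(0,v,\beta(v))\,|\,v\in\A\}$.
Consequently the function
$$
g_t(x)\ =\ \inf_{0\le\lambda\le1}\bigl\{G(\lambda,x)+(2\lambda-1)t\bigr\}
$$
is convex. The values $\lambda=1$ and $\lambda=0$ show that
$g_t\le q_t$, so $g_t\le\co q_t$.

Now fix $x$. The convex function $G(\cdot,x)$ has a supporting line at
$\lambda=\frac12$. In other words, there is a number $t$ such that
$$
G(\lambda,x)+(2\lambda-1)t\ \ge\ m(x)\qquad\text{for all }\lambda\in[0,1].
$$
Taking $\lambda=0$ and $\lambda=1$ gives $|t|\le2c$. For this $t$ we
have $m(x)\le g_t(x)\le\co q_t(x)$.
\hfill$\Box$

\section{Stability and the $\mathrm{CE}$-properties}

We can now prove Theorem~1 of~\cite{PS}, keeping the numbering of the
conditions used there.

\begin{theorem}\label{main}
If $\A$ is a $\mu$-compact convex set, then each of the five conditions
below implies the others:
\begin{enumerate}[\upshape(i)]
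\item the midpoint map $\A\times\A\to\A$ is open;
\item the barycenter map $M(\A)\to\A$ is open;
\item the barycenter map $M(\overline{\extr\A})\to\A$ is open;
\item $\co f$ is continuous for every $f\in C(\A)$;
\item $\co f$ is continuous for every $f\in Q(\A)$.
\end{enumerate}
When they hold, the set $\extr\A$ is closed.
\end{theorem}

\begin{remark}
The proof uses (v) only for the functions $q_t$. These can be written
as $q_t=\frac12(\alpha+\beta)-|\frac12(\alpha-\beta)+t|$, and taking the
convex hull commutes with adding an affine function. So it is enough to
check (v) for the functions $-|\ell+t|$, where $\ell$ is a continuous
linear functional and $t\in\mathbb{R}$.
\end{remark}

\noindent{\tt Proof of Theorem~\ref{main}.} We prove
$\mathrm{(ii)}\Leftrightarrow\mathrm{(iv)}$ and the cycle
$\mathrm{(i)}\Rightarrow\mathrm{(iv)}\Rightarrow\mathrm{(iii)}
\Rightarrow\mathrm{(v)}\Rightarrow\mathrm{(i)}$.
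\smallskip

$\mathrm{(ii)}\Leftrightarrow\mathrm{(iv)}$ This is Lemma~\ref{open}
combined with Proposition~\ref{all}.
\smallskip

$\mathrm{(i)}\Rightarrow\mathrm{(iv)}$ Let $f\in C(\A)$, and let $g$ be
the upper semicontinuous regularization of $\co f$:
$$
g(x)\ =\ \inf_{U}\ \sup_{U}\,\co f,
$$
where $U$ runs over the open neighborhoods of $x$ in $\A$. Since $f$ is
continuous, $\co f\le g\le f$. If $U$ and $V$ are open neighborhoods of
$u$ and $v$, then $\frac12(U+V)$ is an open neighborhood of
$\frac12(u+v)$ by~(i). On it, $\co f$ is at most
$\frac12(\sup_U\co f+\sup_V\co f)$. Hence
$$
g\bigl(\tfrac12(u+v)\bigr)\ \le\ \tfrac12\bigl(g(u)+g(v)\bigr).
$$
A bounded function with this property is convex. Indeed, on a given
segment subtract an affine function so that $g$ vanishes at both ends,
and let $S$ be the supremum of the difference. Every point of the
segment is the midpoint of an end and some point of the segment, so
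$S\le S/2$, that is, $S\le0$.

Being convex and below $f$, the function $g$ equals $\co f$. Thus
$\co f$ is upper semicontinuous, and by Proposition~\ref{all} it is
continuous.
\smallskip

$\mathrm{(iv)}\Rightarrow\mathrm{(iii)}$ Let $f\in C(\A)$. By~(iv), the
function $g=-\co(-f)$ belongs to $Q(\A)$. It agrees with $f$ on
$\extr\A$, because extreme points have only trivial convex
decompositions. By continuity it agrees with $f$ on $\E$.
Proposition~\ref{extreme} now gives $f_\E=g_\E=\co g$, and this
function is continuous by~(iv). Lemma~\ref{open} yields~(iii).
\smallskip

$\mathrm{(iii)}\Rightarrow\mathrm{(v)}$ For $f\in Q(\A)$ we have
$\co f=f_\E$ by Proposition~\ref{extreme}, and $f_\E$ is continuous by
Lemma~\ref{open}.
\smallskip

$\mathrm{(v)}\Rightarrow\mathrm{(i)}$ The functions $\co q_t$ in
(\ref{dual}) are continuous by~(v). Since $|q_t-q_s|\le|t-s|$, we also
have $|\co q_t-\co q_s|\le|t-s|$. So $m_{\alpha,\beta}$ is a uniform
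limit of maxima of finitely many continuous functions, and is therefore
continuous. Lemma~\ref{open} yields~(i).
\smallskip

Finally, $\A\setminus\extr\A$ is the image of the open set
$\{(u,v)\,|\,u\neq v\}$ under the midpoint map. By~(i) it is open.
\hfill$\Box$

\section{Appendix: proof of the openness criterion}

We prove Lemma~\ref{open}. The space $Z$ is Hausdorff, since $H$
separates its points. The fibers of $\pi$ are nonempty, compact and
convex, so the minimum defining $h_\pi$ is attained.
\smallskip

1) The function $h_\pi$ is convex because $h$ and $\pi$ are affine.
Suppose that $x_n\to x_0$ and $h_\pi(x_n)\le c$ for all $n\ge1$. The
sets
$$
\pi^{-1}\bigl(\{x_0,x_n,x_{n+1},\dots\}\bigr)\cap\{h\le c\},\qquad n\ge1,
$$
are nonempty, compact and decreasing, so they have a common point $z$.
Then $\pi(z)=x_0$, and hence $h_\pi(x_0)\le c$.
\smallskip

2) If $\pi$ is open, then the sets $\{h_\pi<c\}=\pi(\{h<c\})$ are open.
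Together with 1) this shows that $h_\pi$ is continuous.

Suppose that $\pi$ is not open. Then there are an open set
$U\subseteq Z$, a point $z_0\in U$ and a sequence
$x_n\to x_0=\pi(z_0)$ with $x_n\notin\pi(U)$ for $n\ge1$. The set
$$
K\ =\ \pi^{-1}\bigl(\{x_0,x_1,\dots\}\bigr)\setminus U
$$
is compact and contains every fiber $\pi^{-1}(x_n)$, $n\ge1$. It does
not contain $z_0$, so it is covered by the open sets
$\{h\ne h(z_0)\}$, $h\in H$. Choose a finite subcover, given by
$h_1,\dots,h_k$. The continuous affine map
$$
T(z)\ =\ \bigl(h_j(z)-h_j(z_0)\bigr)_{j=1}^k\ \in\ \mathbb{R}^k
$$
does not vanish on $K$. Hence its Euclidean norm satisfies
$\varepsilon\le|T|\le R$ on $K$ for some $\varepsilon,R>0$.

Let $w_n$ be the point of least norm in the compact convex set
$T(\pi^{-1}(x_n))$. Then
$\langle w_n,T(z)\rangle\ge|w_n|^2\ge\varepsilon^2$ for all
$z\in\pi^{-1}(x_n)$. Passing to a subsequence, we may assume that
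$w_n\to w=(w^1,\dots,w^k)$. For $h=\sum_jw^jh_j\in H$ and
$z\in\pi^{-1}(x_n)$ we obtain
$$
h(z)-h(z_0)\ =\ \langle w,T(z)\rangle\ \ge\ \varepsilon^2-R\,|w-w_n| .
$$
Therefore
$\liminf_n h_\pi(x_n)\ge h(z_0)+\varepsilon^2>h_\pi(x_0)$, and $h_\pi$
is not continuous.
\hfill$\Box$

\end{document}
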